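\documentclass[12pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}
\title{On the fluctuations of L\'evy processes\\ with collapse or shot noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a L\'evy process with jumps of both signs that is pulled towards the origin, either continuously (shot noise, that is, a L\'evy-driven Ornstein--Uhlenbeck process) or by Beta$(\theta,1)$ collapses at Poisson epochs. The positive jumps are arbitrary and the negative jumps have a completely monotone density. We show that the classical fluctuation identities survive, with the Wiener--Hopf factor replaced by a \emph{random} function, and we describe its law through a tilted gamma random measure. This yields the joint law of the first passage time and the undershoot, and the time-dependent law of the reflected process.
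\end{abstract}

\noindent{\bf AMS Subject Classification (MSC2020):} Primary 60G51; Secondary 60K25, 60G57.

\section{Introduction}

A L\'evy process may lose a proportion of its level continuously, as in a shot noise or Ornstein--Uhlenbeck process, or in sudden collapses. For both mechanisms we ask when and how the process first becomes negative, and how it behaves when it is reflected at the origin. These questions arise in several settings.
\begin{itemize}
\item {\bf Queues with collapse.} Boxma, Kella and Perry \cite{BKP} found the stationary distribution of a reflected spectrally positive L\'evy process with uniform or Beta$(\theta,1)$ collapses, and proposed the shot noise version as a further problem. Palmowski and Vlasiou \cite{PV} allow other reset maps. Their reflected process is also spectrally positive.
\item {\bf Ornstein--Uhlenbeck processes.} The first passage problem goes back to Darling and Siegert \cite{DS} in the Gaussian case. Hadjiev \cite{Had} and Novikov \cite{Nov} solved it when there are no jumps towards the barrier. Exponential jumps towards the barrier are treated in \cite{KS,BN,ZW}. Jacobsen and Jensen \cite{JJ} allow compound Poisson input with finitely many exponential components, and give the answer as a linear combination of contour integrals.
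\item {\bf Partial resetting.} Palmowski et al.\ \cite{PBRP} solve exit problems by resolvent series, for spectrally negative processes and a fixed collapse proportion.
\item {\bf Ruin with interest.} The law of the reflected shot noise process is a finite-time ruin probability for a risk process that earns interest.
\end{itemize}

For a L\'evy process itself, both questions are answered by one function, the Wiener--Hopf factor \cite{PR,Kyp}. The pull towards the origin destroys the spatial homogeneity behind that theory. The closed formulas cited above rely instead on a reduction to finitely many unknown constants. No such reduction is available for Pareto jumps, or for a two-sided stable process and a general barrier.

Our \emph{goal} is to find what replaces the Wiener--Hopf factor. We do so for every L\'evy process whose negative jumps have a completely monotone density. Our \emph{main contributions} are the following.
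\begin{itemize}
\item For both mechanisms, the passage time $T$ below zero and the undershoot $O$ satisfy
\begin{equation}\label{eq:main}
\int_0^\infty e^{-\alpha x}E_xe^{-qT-\beta O}\,dx=\frac{1}{\alpha-\beta}\left(1-\EE\,\frac{K(\beta)}{K(\alpha)}\right).
\end{equation}
This is the Pecherskii--Rogozin identity with a random Wiener--Hopf factor $K$.
\item We identify the law of $K$ in terms of a gamma random measure with an explicit intensity and an explicit positive weight (Theorems~\ref{thm:S} and~\ref{thm:C}).
\item The same factor gives the time-dependent law of the reflected process (Theorem~\ref{thm:Z}).
\item For shot noise, $E_xe^{-qT-\beta O}$ is completely monotone in $x$. This extends a theorem of Rogers \cite{Rog} to Ornstein--Uhlenbeck processes. Our condition on the negative jumps is also necessary for the representation.
\end{itemize}

\begin{remark}
For collapses, the law of $K$ is given in closed form for every process in our class, in terms of the classical Wiener--Hopf factors. For shot noise it is given in closed form when the negative jumps have finite activity and satisfy a mild logarithmic condition. In the remaining cases we prove that these explicit laws converge and that their limit is the law of $K$, but we have no closed form for the limit. Collapse proportions other than Beta$(\theta,1)$ are not treated.
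\end{remark}

Section~\ref{sec:model} defines the processes, and Section~\ref{sec:random} develops the tools. First passage is solved for shot noise in Section~\ref{sec:S} and for collapses in Section~\ref{sec:C}. Section~\ref{sec:Z} deals with reflection, and Section~\ref{sec:ex} contains examples.

\section{The general model}\label{sec:model}

We write $x^+=\max(x,0)$ and $x\wedge y=\min(x,y)$. The total mass of a measure $\mu$ is $|\mu|$, and $C$ denotes a constant that may change. Integrals in $y$ without limits are over $(0,\infty)$.

Let $X$ be a L\'evy process with $X_0=0$, L\'evy measure $\nu$ and exponent $\varphi(\alpha)=\log Ee^{-\alpha X_1}$, $\alpha\in i\mathbb R$. Our standing assumption is that, for some measure $m$,
\begin{equation}\label{eq:CM}
\nu(-\infty,-x)=\int_{(0,\infty)}e^{-\rho x}\,m(d\rho),\qquad x>0 .
\end{equation}
Nothing is assumed about the drift, the Brownian part, the positive jumps or moments. Stable, tempered stable, variance gamma and normal inverse Gaussian processes satisfy \eqref{eq:CM}, and so do Pareto and hyperexponential jumps.

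Let $\Pi$ be one of the following processes, independent of $X$.
\begin{itemize}
\item[(S)] \emph{Shot noise:} $\Pi_t=e^{-rt}$, where $r>0$.
\item[(C)] \emph{Collapses:} $\Pi_t$ is the product of i.i.d.\ proportions $U_i$ attached to the epochs in $(0,t]$ of a Poisson process with rate $\lambda>0$. The $U_i$ have density $\theta u^{\theta-1}$ on $(0,1)$, where $\theta>0$.
\end{itemize}
Put
\[
I_t=\int_{(0,t]}\frac{dX_u}{\Pi_{u-}},\qquad Y^x_t=\Pi_t(x+I_t),\qquad M_t=-\inf_{0\le u\le t}I_u,\qquad Z_t=\Pi_t(I_t+M_t).
\]
Thus $Y=Y^x$ is the free process started at $x$, and $Z$ is the reflected process started at $0$. In case (S), $dY_t=dX_t-rY_t\,dt$. In case (C), $Z$ is the process of \cite{BKP}.

For $x\ge0$ let $T=T^x=\inf\{t:Y_t^x<0\}$ and $O=-Y_T$. In case (S) the choice of barrier is no restriction. Passage below $z_0$ is obtained by replacing $X_t$ by $X_t-rz_0t$ and $x$ by $x-z_0$, and upward passage by changing signs.

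Fix $q>0$ and let $\tau\sim\exp(q)$ be independent of everything else. We read $e^{-qT-\beta O}$ as $0$ when $T=\infty$. For $\alpha>0$ and $\operatorname{Re}\beta\ge0$ define
\[
\Theta(\alpha,\beta)=1-(\alpha-\beta)\int_0^\infty e^{-\alpha x}E_xe^{-qT-\beta O}\,dx .
\]
Since $e^{-qT-\beta O}$ is pathwise right-continuous in $x$, $\Theta$ determines its expectation for every $x\ge0$. Identity \eqref{eq:main} says that $\Theta(\alpha,\beta)=\EE[K(\beta)/K(\alpha)]$. When $\Pi\equiv1$ it holds with the deterministic function $K(\alpha)=1/Ee^{-\alpha M_\tau}$; see \cite{PR}.

\section{Random Bernstein functions and interpolation}\label{sec:random}

A \emph{complete Bernstein function} is a nonzero function of the form
\begin{equation}\label{eq:kappa}
\kappa(\alpha)=d\alpha+\gamma\{0\}+\int_{(0,\infty)}\frac{\alpha}{\alpha+\rho}\,\gamma(d\rho),
\end{equation}
where $d\ge0$ and $\gamma$ is a measure on $[0,\infty)$. We use the following facts from \cite[Chs.~3, 6, 7]{SSV}.

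The set $\cK$ of such functions with $\kappa(1)=1$ is compact and metrizable under pointwise convergence on $(0,\infty)$. The function $1/\kappa$ is a Stieltjes function. Every Bernstein function is increasing and concave, so $\kappa(\alpha)/\kappa(1)$ lies between $1$ and $\alpha$, and it satisfies
\begin{equation}\label{eq:growth}
|\kappa(\beta)|\le C(1+|\beta|)\,\kappa(1),\qquad\operatorname{Re}\beta\ge0,
\end{equation}
with a universal constant. Finally, if $\kappa(0)>0$, there is an a.e.\ unique \emph{phase} $\xi:(0,\infty)\to[0,1]$ such that
\begin{equation}\label{eq:phase}
\log\frac{\kappa(\alpha)}{\kappa(0)}=\int\left(\frac1y-\frac1{\alpha+y}\right)\xi(y)\,dy .
\end{equation}
Explicitly, $\pi\xi(y)$ is the boundary value of $\arg\kappa$ at $-y$ from above. The passage from $\gamma$ to $\xi$ is the Markov--Krein correspondence \cite{Ker}.

Suppose that $\gamma$ is finite, and put $\bar\gamma=\int\rho\,\gamma(d\rho)$. From \eqref{eq:phase},
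\[
\log\frac{|\gamma|}{\kappa(\alpha)}=\int\frac{\xi(y)}{\alpha+y}\,dy\quad(d=0),\qquad
\log\frac{\kappa(\alpha)}{d\alpha}=\int\frac{1-\xi(y)}{\alpha+y}\,dy\quad(d>0).
\]
Expanding at $\alpha=\infty$ and using monotone convergence, we get
\begin{align}
\int\frac{\xi(y)}{y}\,dy=\log\frac{|\gamma|}{\kappa(0)},\qquad\int\xi(y)\,dy&=\frac{\bar\gamma}{|\gamma|}&&(d=0),\label{eq:mom0}\\
\int(1+y)(1-\xi(y))\,dy&=\frac{|\gamma|+\bar\gamma}{d}+\frac{|\gamma|^2}{2d^2}&&(d>0).\label{eq:mom1}
\end{align}

A \emph{gamma random measure} $\gamma$ with finite intensity $a$ gives independent masses to disjoint sets, and $\gamma(B)$ has the gamma distribution with shape $a(B)$ and rate $1$. The total mass $|\gamma|$ is independent of the Dirichlet process $\gamma/|\gamma|$. Also, $\bar\gamma<\infty$ a.s.\ when $\int\log(1+\rho)\,a(d\rho)<\infty$.

Consider first $a=\sum_{j=0}^na_j\delta_{\rho_j}$, where $a_j>0$ and $0=\rho_0<\rho_1<\dots<\rho_n$. Set $\rho_{n+1}=\infty$ and $J_i=(\rho_{i-1},\rho_i)$. Let $N=n$ if $d=0$ and $N=n+1$ if $d>0$. The function $\kappa(-y)$ has one zero $t_i$ in each of $J_1,\dots,J_N$, and
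\begin{equation}\label{eq:product}
\kappa(\alpha)=c\,\frac{\prod_{i=1}^N(\alpha+t_i)}{\prod_{j=1}^n(\alpha+\rho_j)},
\end{equation}
where $c=|\gamma|$ if $d=0$ and $c=d$ if $d>0$. The phase is the indicator of $\bigcup_i(t_i,\rho_i)$. The law of the zeros is due to Dixon and Anderson \cite{Dix,And}; see also \cite{FR}. Write $\Delta(t)=\prod_{i<l}(t_l-t_i)$.

\begin{lemma}\label{lem:DA}
The density of $(t_1,\dots,t_N)$ on $J_1\times\dots\times J_N$ is proportional to
\[
\Delta(t)\prod_{i=1}^N\Big(e^{-dt_i}\prod_{j=0}^n|t_i-\rho_j|^{a_j-1}\Big).
\]
\end{lemma}

\begin{proof}
Let $\gamma_j=\gamma\{\rho_j\}$. Comparing the residues of $\kappa(\alpha)/\alpha$ in \eqref{eq:kappa} and \eqref{eq:product} gives
\[
\gamma_j/c=\prod_i|t_i-\rho_j|\Big/\prod_{l\ne j}|\rho_l-\rho_j| .
\]
This is a bijection from $\prod_iJ_i$ onto the positive orthant if $d>0$, and onto the open simplex if $d=0$. The logarithmic derivative of the right side in $t_i$ is $1/(t_i-\rho_j)$. By Cauchy's determinant, the Jacobian is therefore a constant multiple of $\Delta(t)$. For $d=0$, substitute into the Dirichlet density. For $d>0$, substitute into $\prod_j\gamma_j^{a_j-1}e^{-\gamma_j}$ and use $|\gamma|=d(\sum_i t_i-\sum_{j\le n}\rho_j)$.
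\end{proof}

For a L\'evy process, unknown boundary terms are usually found by interpolating at the roots of $\varphi=q$. The next lemma shows that integral conditions amount to interpolating at random roots. Let $Q(y)=\prod_{j=1}^n(\rho_j-y)$, and let $\cR$ be the space of functions $P/Q$ with $P$ a polynomial of degree less than $N$.

\begin{lemma}\label{lem:key}
Let $V\in C^1(0,\infty)$ be bounded above near $0$, and put
\begin{equation}\label{eq:omega}
\omega(y)=e^{V(y)-dy}\prod_{j=0}^n|y-\rho_j|^{a_j}.
\end{equation}
If $d>0$, assume that $\omega$ decays exponentially at infinity. Let $\EE$ be expectation under the gamma law tilted by $\prod_ie^{V(t_i)}$ and normalized. For each $\alpha>0$ there is exactly one $R_\alpha\in\cR$ such that
\begin{equation}\label{eq:orth}
\int_{J_i}\left(\frac1{\alpha+y}-R_\alpha(y)\right)\frac{\omega(y)}{y}\,dy=0,\qquad i=1,\dots,N.
\end{equation}
For finitely many pairs $(\alpha_l,\beta_l)$ of positive numbers, all distinct,
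\begin{equation}\label{eq:detR}
\det\left[\frac1{\alpha_i-\beta_j}-R_{\alpha_i}(-\beta_j)\right]=\det\left[\frac1{\alpha_i-\beta_j}\right]\EE\prod_l\frac{\kappa(\beta_l)}{\kappa(\alpha_l)} .
\end{equation}
\end{lemma}

Determinantal identities of this kind are familiar for ratios of characteristic polynomials \cite{BOS,ASW}. We give a direct proof.

\begin{proof}
Let $e_l(y)=y^{l-1}/Q(y)$ for $l\le N$, and $F_\alpha(y)=1/(\alpha+y)$. Take linear functionals $\cL_1,\dots,\cL_N$ with $\delta=\det[\cL_ie_l]\ne0$. Let $R_\alpha^\cL$ be the unique element of $\cR$ on which each $\cL_i$ takes the same value as on $F_\alpha$.

Form the determinant $D$ whose columns are indexed by $e_1,\dots,e_N$ and the $F_{\alpha_i}$. Its first $N$ rows apply $\cL_1,\dots,\cL_N$, and its other rows evaluate at the points $-\beta_j$. Column operations give
\begin{equation}\label{eq:schur}
D=\delta\,\det\big[(F_{\alpha_i}-R^\cL_{\alpha_i})(-\beta_j)\big].
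\end{equation}

First let $\cL_i$ be evaluation at $t_i$. Then $\delta(t)=\Delta(t)/\prod_iQ(t_i)$, which has constant sign on $\prod_iJ_i$. Moreover,
\[
(F_\alpha-R_\alpha^\cL)(y)=\frac{\kappa(-y)}{(\alpha+y)\kappa(\alpha)} ,
\]
because the right side vanishes at every $t_i$ and differs from $F_\alpha$ by an element of $\cR$. Hence $D(t)/\delta(t)=\det[1/(\alpha_i-\beta_j)]\prod_l\kappa(\beta_l)/\kappa(\alpha_l)$.

Next let $\cL_if=\int_{J_i}f(y)\omega(y)y^{-1}dy$. These integrals converge absolutely for $f=e_l$ and $f=F_\alpha$. By linearity in each row, the new $\delta$ and $D$ are the integrals of $\delta(t)$ and $D(t)$ against $\prod_i\omega(t_i)t_i^{-1}dt_i$. In particular $\delta\ne0$, so $R_\alpha$ exists and is unique. By Lemma~\ref{lem:DA}, the tilted density of the zeros is $\delta(t)\prod_i\omega(t_i)t_i^{-1}/\delta$. Thus $D/\delta=\EE[D(t)/\delta(t)]$, and \eqref{eq:schur} gives \eqref{eq:detR}.
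\end{proof}

To reach general intensities we discretize. For a finite measure $\mu$ on $[0,\infty)$, define $\mu^{(k)}$ as follows. Keep the atom at $0$, discard the mass in $(0,2^{-k})$, and move the mass at $\rho\ge2^{-k}$ to $\pi_k(\rho)=k\wedge2^{-k}\lfloor2^k\rho\rfloor$. If $\gamma$ is a gamma random measure with intensity $a$, then $\gamma^{(k)}$ is one with intensity $a^{(k)}$.

\begin{lemma}\label{lem:disc}
Let $\gamma$ be a finite measure with $\gamma\{0\}>0$, and let $\kappa^{(k)},\xi^{(k)}$ correspond to $(d,\gamma^{(k)})$. Then $\kappa^{(k)}\to\kappa$ pointwise. Let $v^{(k)}\to v$ locally uniformly on $(0,\infty)$, with $|v^{(k)}|\le Ch$. Then $\int v^{(k)}\xi^{(k)}dy$ converges to the finite limit $\int v\,\xi\,dy$ in each of these cases:
\begin{itemize}
\item[(i)] $h(y)=1/(y(1+y))$;
\item[(ii)] $h(y)=1/y$ and $d=0$;
\item[(iii)] $h(y)=1+1/y$, $d=0$ and $\bar\gamma<\infty$.
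\end{itemize}
If $h(y)=1+y$, $d>0$ and $\bar\gamma<\infty$, the same holds with $1-\xi^{(k)}$ and $1-\xi$ in place of $\xi^{(k)}$ and $\xi$.
\end{lemma}

\begin{proof}
We have $\pi_k(\rho)\to\rho$ and $\pi_k(\rho)\le\rho$. Dominated convergence shows that $\kappa^{(k)}$ and $|\gamma^{(k)}|$ converge, and so does $\bar\gamma^{(k)}$ when $\bar\gamma<\infty$. The kernel that expresses $\log(\kappa(\alpha)/\kappa(1))$ through $\xi$ is integrable. So uniqueness of the phase forces $\xi^{(k)}\to\xi$ weakly$^*$ in $L^\infty$.

In cases (i)--(iii), \eqref{eq:phase} and \eqref{eq:mom0} show that $\int h\,\xi^{(k)}dy\to\int h\,\xi\,dy<\infty$. Therefore the integral of $h\,\xi^{(k)}$ outside a large compact subset of $(0,\infty)$ is uniformly small, and the claim follows. The last case follows in the same way from \eqref{eq:mom1}.
\end{proof}

\section{The case of shot noise}\label{sec:S}

We first describe the law of the random factor under the condition
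\begin{equation}\label{eq:log}
\int\log(2+\rho)\,m(d\rho)<\infty .
\end{equation}
It holds, for instance, when the negative jumps have a bounded L\'evy density. Under \eqref{eq:log}, $X=X^\uparrow-X^\downarrow$. Here $X^\downarrow$ is a compound Poisson process with $\exp(\rho)$ jumps at rate $m(d\rho)$, and $X^\uparrow$ is independent of it and has no negative jumps. Put
\[
s(y)=\frac{\log Ee^{-yX_1^\uparrow}}{ry},\qquad y>0 .
\]
By convexity $s$ is nondecreasing. The L\'evy--Khintchine formula gives
\begin{equation}\label{eq:sbound}
-C(1+1/y)\le s(y)\le C(1+y).
\end{equation}
If $X^\uparrow$ is nondecreasing, then $s\le0$ and we take $d=0$. Otherwise $\sup s>0$, and we fix any $d\in(0,\sup s)$. Let $\gamma$ be a gamma random measure with intensity
\[
a=(q\delta_0+m)/r .
\]
With $\kappa$ and $\xi$ as in \eqref{eq:kappa} and \eqref{eq:phase}, define the weight
\begin{equation}\label{eq:weightS}
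\Lambda=\exp\left(-\int\Big[(d-s(y))^+\,\xi(y)+(s(y)-d)^+\,(1-\xi(y))\Big]dy\right).
\end{equation}

\begin{theorem}\label{thm:S}
In case (S), for every $X$ satisfying \eqref{eq:CM} and every $q>0$, there is a probability law $\PP$ on $\cK$ such that
\begin{equation}\label{eq:S}
\Theta(\alpha,\beta)=\EE\,\frac{\kappa(\beta)}{\kappa(\alpha)},\qquad\alpha>0,\ \operatorname{Re}\beta\ge0 .
\end{equation}
It is given as follows.
\begin{itemize}
\item[(a)] Under \eqref{eq:log}, $0<\Lambda\le1$ a.s., and $\PP$ is the law of $\kappa/\kappa(1)$ under the gamma law tilted by $\Lambda$. In particular,
\[
\Theta(\alpha,\beta)=\frac{E[\Lambda\,\kappa(\beta)/\kappa(\alpha)]}{E\Lambda}.
\]
\item[(b)] In general, the laws in (a) converge weakly to $\PP$ along every sequence of L\'evy processes that satisfy \eqref{eq:CM} and \eqref{eq:log} and converge to $X$ in distribution. One such sequence is obtained by restricting $m$ to $(0,k]$.
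\end{itemize}
Moreover, $\PP$ is the only law on $\cK$ such that, for all finite families of distinct positive numbers $\alpha_l,\beta_l$,
\begin{equation}\label{eq:det}
\det\left[\frac{\Theta(\alpha_i,\beta_j)}{\alpha_i-\beta_j}\right]=\det\left[\frac1{\alpha_i-\beta_j}\right]\EE\prod_l\frac{\kappa(\beta_l)}{\kappa(\alpha_l)} .
\end{equation}
\end{theorem}

\begin{proof}
For one pair, \eqref{eq:det} is \eqref{eq:S} with $\beta>0$. This extends to $\operatorname{Re}\beta\ge0$ by analytic continuation and \eqref{eq:growth}. So it suffices to work with \eqref{eq:det}.

\emph{Step 1: finitely many exponentials.} Let $m=\sum_{j=1}^nm_j\delta_{\rho_j}$. Fix $x\ge0$ and put
\[
G(y)=E_x\int_0^Te^{-qt-yY_t}\,dt,\qquad c_j=m_jG(\rho_j),\qquad c_\infty=E_x[e^{-qT};O=0].
\]
The function $G$ is bounded and smooth on $(0,\infty)$. By the compensation formula, $c_j$ is the expectation of $e^{-qT}$ on the event that passage occurs by an $\exp(\rho_j)$ jump. On that event the undershoot is $\exp(\rho_j)$ distributed and independent of $T$. Hence
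\[
E_xe^{-qT-\beta O}=R^x(-\beta),\qquad\text{where}\quad R^x(y)=c_\infty+\sum_{j=1}^n\frac{c_j\rho_j}{\rho_j-y}.
\]
If $d=0$, then $Y$ cannot become negative between jumps of $X^\downarrow$, so $c_\infty=0$. In both cases $R^x\in\cR$.

Take $y>0$ different from all $\rho_j$, and apply It\^o's formula to $e^{-qt}f(Y_t)$ up to time $T$, where $f(z)=e^{-yz}1_{\{z\ge0\}}$. This is legitimate because, up to and including time $T$, the process can leave $[0,\infty)$ only by a jump of $X^\downarrow$. On $[0,\infty)$ the functions $f$, $f'$, $f''$ and $zf'$ are bounded. The generator applied to $f$ at $z\ge0$ equals
\[
ry\,(s(y)+z)\,e^{-yz}+\sum_{j=1}^nm_j\left(\frac{\rho_j}{\rho_j-y}\big(e^{-yz}-e^{-\rho_jz}\big)-e^{-yz}\right).
\]
Since $E_xe^{-qT}f(Y_T)=c_\infty$, taking expectations and rearranging gives
\begin{equation}\label{eq:odeS}
G'(y)+\left(\sum_{j=0}^n\frac{a_j}{y-\rho_j}-s(y)\right)G(y)=\frac{e^{-yx}-R^x(y)}{ry}.
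\end{equation}

Choose $V$ with $V'=d-s$, and define $\omega$ by \eqref{eq:omega}. As $s$ is nondecreasing, $V$ is bounded above near $0$. If $d>0$, then $s>d$ eventually, so $\omega$ decays exponentially. Equation \eqref{eq:odeS} reads $(\omega G)'=(e^{-yx}-R^x)\,\omega/(ry)$, and $\omega G$ tends to $0$ at both ends of each $J_i$, $i\le N$. Therefore
\[
\int_{J_i}\big(e^{-yx}-R^x(y)\big)\frac{\omega(y)}{y}\,dy=0 .
\]
Integrate against $e^{-\alpha x}dx$. Fubini's theorem applies because the coefficients of $R^x$ lie in $[0,1]$. We find that $\int_0^\infty e^{-\alpha x}R^x\,dx$ satisfies \eqref{eq:orth}, so it equals $R_\alpha$.

Finally, $\xi$ is the indicator of $\bigcup_i(t_i,\rho_i)$, so $\partial\log\Lambda/\partial t_i=d-s(t_i)$. Thus $\Lambda$ is a constant multiple of $\prod_ie^{V(t_i)}$. Now \eqref{eq:detR} is \eqref{eq:det} for the law in (a).

\emph{Step 2: $\Theta$ is continuous in $X$.} Suppose that $X^{(k)}_1\to X_1$ in distribution. The processes can be coupled so that $X^{(k)}\to X$ locally uniformly in probability \cite[Thm.~15.17]{Kal}. Passing to subsequences, we may assume a.s.\ convergence. Since $I_t=e^{rt}X_t-r\int_0^te^{ru}X_u\,du$, also $I^{(k)}\to I$ locally uniformly.

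Fix a path. Exclude the countably many $x$ at which the monotone function $x\mapsto T^x$ is discontinuous. Exclude also those for which $-x$ is a value or a left limit of $I$ at a jump time. For every other $x>0$ we have $T^{(k)}\to T$. If $T<\infty$ and $I$ is continuous at $T$, then $O^{(k)}\to O$. If $I$ jumps at $T$, then $I_T<-x<\inf_{u<T}I_u$. In that case $T^{(k)}=T$ eventually, and again $O^{(k)}\to O$. Dominated convergence in the path and in $x$ gives $\Theta^{(k)}\to\Theta$.

\emph{Step 3: processes satisfying \eqref{eq:log}.} Keep $X^\uparrow$ and $d$, and replace $m$ by $m^{(k)}$. The resulting processes converge to $X$ in distribution, and their intensities are $a^{(k)}$. Almost surely $\gamma\{0\}>0$ and $\bar\gamma<\infty$.

If $d=0$, then $(s-d)^+=0$, and Lemma~\ref{lem:disc}(iii) applies to $(d-s)^+$ by \eqref{eq:sbound}. If $d>0$, then $(d-s)^+$ vanishes for large $y$, so Lemma~\ref{lem:disc}(i) applies to it. The last assertion of that lemma applies to $(s-d)^+$. In both cases $\Lambda^{(k)}\to\Lambda>0$ a.s. The weights are at most $1$ and the ratios $\kappa(\beta)/\kappa(\alpha)$ are bounded. By bounded convergence and Step 2, \eqref{eq:det} holds for the law in (a).

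\emph{Step 4: general processes.} Cauchy's determinant is nonzero, so \eqref{eq:det} determines $\EE\prod_l\kappa(\beta_l)/\kappa(\alpha_l)$ for distinct arguments. By continuity it does so for all positive arguments. Taking every $\alpha_l=1$, we obtain all joint moments of the bounded variables $\kappa(\beta)$. Hence at most one law on $\cK$ satisfies \eqref{eq:det}.

Now take a sequence as in (b). Since $\cK$ is compact, the corresponding laws are tight. By Steps 2 and 3, every limit point satisfies \eqref{eq:det}. So the laws converge, and their limit has all the stated properties.
\end{proof}

\begin{corollary}\label{cor:CM}
In case (S), $x\mapsto E_xe^{-qT-\beta O}$ is completely monotone on $(0,\infty)$ for every $\beta\ge0$. In particular, $P(M_\tau>x)$ is completely monotone in $x$. The last statement also holds when $\Pi\equiv1$.
\end{corollary}

\begin{proof}
Write $1/\kappa(\alpha)=c_\kappa+\int_{[0,\infty)}(\alpha+y)^{-1}\mu_\kappa(dy)$. For $\beta>0$,
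\[
\frac{1-\kappa(\beta)/\kappa(\alpha)}{\alpha-\beta}=\kappa(\beta)\int_{[0,\infty)}\frac{\mu_\kappa(dy)}{(\alpha+y)(\beta+y)} .
\]
Inverting \eqref{eq:S} in $\alpha$ gives
\begin{equation}\label{eq:mixture}
E_xe^{-qT-\beta O}=\EE\int_{[0,\infty)}e^{-yx}\,\frac{\kappa(\beta)}{\beta+y}\,\mu_\kappa(dy).
\end{equation}
Complete monotonicity is preserved under limits, so we may let $\beta\downarrow0$. Note that $E_xe^{-qT}=P(M_\tau>x)$. As $r\downarrow0$, $I$ converges to $X$ locally uniformly, which gives the last statement.
\end{proof}

The statement for $\Pi\equiv1$ goes back to Rogers \cite{Rog}. We use it in the next section.

\begin{remark}
Formula \eqref{eq:S} has a direct interpretation. Draw $\kappa$ from $\PP$, and run a killed subordinator with Laplace exponent $\kappa$. Then $E_x[e^{-qT};O\in dz]$ is the probability that this subordinator crosses $x$ before it is killed, with overshoot in $dz$.

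This also shows that \eqref{eq:CM} is necessary for \eqref{eq:S} to hold for all $q$. Indeed, the subordinator has a completely monotone L\'evy tail, so its overshoot has a completely monotone tail as well. Hence $z\mapsto qE_x[e^{-qT};O>z]$ is completely monotone. By the compensation formula this function equals $qE_x\int_0^Te^{-qt}\nu(-\infty,-Y_t-z)\,dt$. For $x>0$ it converges to $\nu(-\infty,-x-z)$ at continuity points as $q\to\infty$, and \eqref{eq:CM} follows.
\end{remark}

\section{The case of collapses}\label{sec:C}

Let $\tau'\sim\exp(\lambda+q)$ be independent of $X$, and put
\[
p=\frac{\lambda}{\lambda+q},\qquad L=-\inf_{0\le u\le\tau'}X_u,\qquad W=X_{\tau'}+L,\qquad w(y)=Ee^{-yW}.
\]
By the Wiener--Hopf factorization \cite[Ch.~6]{Kyp}, $W$ and $L$ are independent, and $1/w$ and $\kappa_X(\alpha)=1/Ee^{-\alpha L}$ are Bernstein functions. By Corollary~\ref{cor:CM},
\[
P(L>x)=\int_{(0,\infty)}e^{-\rho x}\,\ell(d\rho)
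\]
for a measure $\ell$ with $|\ell|\le1$. Take $d=0$, and let $\gamma$ be a gamma random measure with intensity
\begin{equation}\label{eq:aC}
a(d\rho)=\theta(1-p)\,\delta_0(d\rho)+\theta p\,w(\rho)\,\ell(d\rho).
\end{equation}
This measure is always finite. Its Laplace transform at $x>0$ is $\theta(1-p)+\theta pP(W-L<-x)$. Define
\begin{equation}\label{eq:weightC}
v(y)=\theta p\int_0^\infty e^{-yz}P(W-L>z)\,dz+\frac{w'(y)}{w(y)},\qquad\Lambda=\exp\left(-\int v(y)\,\xi(y)\,dy\right).
\end{equation}
Concavity of $1/w$ gives $0\le-w'(y)/w(y)\le1/y$. So $|v(y)|\le(\theta+1)/y$, and $0<\Lambda<\infty$ a.s.\ by \eqref{eq:mom0}.

\begin{theorem}\label{thm:C}
In case (C), for every $X$ satisfying \eqref{eq:CM} and every $q>0$, we have $E\Lambda<\infty$ and
\begin{equation}\label{eq:C}
\Theta(\alpha,\beta)=\frac{\kappa_X(\beta)}{\kappa_X(\alpha)}\cdot\frac{E[\Lambda\,\kappa(\beta)/\kappa(\alpha)]}{E\Lambda},\qquad\alpha>0,\ \operatorname{Re}\beta\ge0 .
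\end{equation}
\end{theorem}

\begin{proof}
As before, it suffices to take $\beta>0$ with $\beta\ne\alpha$.

\emph{Step 1: a Lindley-type chain.} Stop $Y$ at time $\tau$ and cut its path at the collapse epochs. The pieces have $\exp(\lambda+q)$ lengths. Their starting levels form a chain $x_0=x,x_1,\dots$ with the following transitions.

From level $z$, draw independent $L$, $W$ and $U$. If $L>z$, the chain stops, and we say that it is \emph{ruined} with deficit $L-z$. Otherwise it moves to $U(z-L+W)$ with probability $p$ and is killed with probability $1-p$.

Let $\Gamma(x)=E_x[e^{-\beta\cdot\text{deficit}};\text{ruin}]$. A collapse does not change the sign of $Y$, so ruin is the event $T<\tau$. By the strong Markov property and lack of memory, the deficit is $O$ plus an independent copy of $L$. Hence $\Gamma(x)=Ee^{-\beta L}\,E_xe^{-qT-\beta O}$, and \eqref{eq:C} is equivalent to
\begin{equation}\label{eq:chain}
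Ee^{-\beta L}-(\alpha-\beta)\int_0^\infty e^{-\alpha x}\,\Gamma(x)\,dx=Ee^{-\alpha L}\,\frac{E[\Lambda\,\kappa(\beta)/\kappa(\alpha)]}{E\Lambda}.
\end{equation}
We prove \eqref{eq:chain} for this $W$ and an arbitrary subprobability measure $\ell$ on $(0,\infty)$.

\emph{Step 2: finitely many exponentials.} Let $\ell=\sum_{j=1}^n\ell_j\delta_{\rho_j}$, and put
\[
\psi(y)=1-|\ell|+\sum_{j=1}^n\frac{\ell_j\rho_j}{\rho_j-y},\qquad g(y)=E_x\sum_ie^{-yx_i},\qquad R^x(y)=\sum_{j=1}^n\frac{\ell_jg(\rho_j)\,\rho_j}{\rho_j-y}.
\]
Then $\psi(-\beta)=Ee^{-\beta L}$ and $R^x\in\cR$. The number $\ell_jg(\rho_j)$ is the probability of ruin through the $j$th component of $L$, so $\Gamma(x)=R^x(-\beta)$. For $z\ge0$,
\[
E[e^{-y(z-L)};L\le z]=\psi(y)e^{-yz}-\sum_{j=1}^n\frac{\ell_j\rho_j}{\rho_j-y}\,e^{-\rho_jz}.
\]
Therefore $G(y):=g(y)-e^{-yx}$ equals $Eh(yU)$, where $h=pw(\psi g-R^x)$. The function $h$ is the Laplace transform of a finite measure, so it is bounded and continuous. From $G(y)=\theta y^{-\theta}\int_0^yh(u)u^{\theta-1}du$ we get $G+yG'/\theta=h$. That is,
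\begin{equation}\label{eq:odeC}
G'(y)+\frac{\theta(1-pw(y)\psi(y))}{y}\,G(y)=\frac{\theta p\,w(y)}{y}\,\big(\psi(y)e^{-yx}-R^x(y)\big).
\end{equation}
For $0<y<\rho_1$ we have $w(y)\psi(y)=Ee^{-y(W-L)}$. Splitting the law of $W-L$ at zero gives
\[
\frac{\theta(1-pw(y)\psi(y))}{y}=\sum_{j=0}^n\frac{a_j}{y-\rho_j}+v(y)-\frac{w'(y)}{w(y)} .
\]
By analytic continuation this holds for all $y>0$ different from the $\rho_j$.

Choose $V$ with $V'=v$. It is bounded above near $0$ because $v\ge w'/w$. With $\omega$ as in \eqref{eq:omega}, equation \eqref{eq:odeC} reads
\[
(\omega G/w)'=\theta p\,\big(\psi(y)e^{-yx}-R^x(y)\big)\,\omega(y)/y .
\]
Integrate over $J_i$, and then against $e^{-\alpha x}dx$. With $R=\int_0^\infty e^{-\alpha x}R^x\,dx$ we obtain
\[
\int_{J_i}\left(\frac{\psi(y)}{\alpha+y}-R(y)\right)\frac{\omega(y)}{y}\,dy=0,\qquad i=1,\dots,n.
\]
The function $(\psi(y)-\psi(-\alpha))/(\alpha+y)$ belongs to $\cR$. So uniqueness in Lemma~\ref{lem:key} implies
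\[
\frac{\psi(y)}{\alpha+y}-R(y)=\psi(-\alpha)\left(\frac1{\alpha+y}-R_\alpha(y)\right).
\]
Also $\Lambda=\prod_ie^{V(t_i)-V(\rho_i)}$. Putting $y=-\beta$ and using \eqref{eq:detR} for one pair gives \eqref{eq:chain}.

\emph{Step 3: a bound on the weight.} Still in the finite case, let $f=1/w$. This function is increasing and concave, with $f(0)=1$. We claim that
\begin{equation}\label{eq:bound}
\Lambda\le\prod_{i=1}^n\frac{f(\rho_i)}{f(t_i)}\le\frac1{|\gamma|}\int f\,d\gamma .
\end{equation}
The first inequality follows from $v\ge w'/w$. For the second we use a known compression argument (cf.\ \cite{Bou}).

Let $A=\operatorname{diag}(\rho_0,\dots,\rho_n)$, and let $u$ be the unit vector with entries $(\gamma\{\rho_j\}/|\gamma|)^{1/2}$. The compression to $u^\perp$ of an invertible symmetric matrix $H$ has determinant $\det H\cdot\langle H^{-1}u,u\rangle$. Taking $H=A-y$ shows that the compression of $A$ has eigenvalues $t_1,\dots,t_n$.

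For a unit vector $e$ in the span of its first $i$ eigenvectors, Jensen's inequality gives $\langle f(A)e,e\rangle\le f(\langle Ae,e\rangle)\le f(t_i)$. By the min-max principle, the $i$th smallest eigenvalue of the compression of $f(A)$ is at most $f(t_i)$. Hence
\[
\prod_if(t_i)\ge\det f(A)\,\langle f(A)^{-1}u,u\rangle\ge\frac{\det f(A)}{\langle f(A)u,u\rangle},
\]
which proves \eqref{eq:bound}.

\emph{Step 4: general $\ell$.} Define $\ell^{[k]}=f\cdot(w\ell)^{(k)}$, so that the corresponding intensity \eqref{eq:aC} is $a^{(k)}$. Since $\pi_k(\rho)\le\rho$ and $f$ is increasing, $|\ell^{[k]}|\le|\ell|\le1$. By dominated convergence, $\ell^{[k]}\to\ell$ weakly and the total masses converge.

Thus the densities of the corresponding variables $L^{[k]}$ converge pointwise, and so do their atoms at $0$. By Scheff\'e's lemma, $L^{[k]}\to L$ in total variation. The chain makes at most a geometric number of steps, so the left side of \eqref{eq:chain} converges. The functions $v^{(k)}$ given by \eqref{eq:weightC} converge locally uniformly to $v$. Lemma~\ref{lem:disc}(ii) then gives $\Lambda^{(k)}\to\Lambda$ a.s.

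Both $\Lambda$ and $\kappa(\beta)/\kappa(\alpha)$ depend only on $\gamma/|\gamma|$, which is independent of $|\gamma|$. So the ratio of expectations in \eqref{eq:chain} is unchanged if $\Lambda$ is replaced by $|\gamma|\Lambda$. The same is true for each $k$. By \eqref{eq:bound},
\[
|\gamma^{(k)}|\,\Lambda^{(k)}\le\int f\,d\gamma^{(k)}\le\int f\,d\gamma,\qquad E\int f\,d\gamma=\int f\,da\le\theta .
\]
Dominated convergence now shows that $E\Lambda<\infty$ and that the right side of \eqref{eq:chain} converges.
\end{proof}

\section{The reflected process}\label{sec:Z}

Let $K=\kappa$ in case (S) and $K=\kappa_X\kappa$ in case (C). In case (C), let $\EE$ be expectation under the gamma law tilted by $\Lambda$. Then \eqref{eq:main} holds in both cases.

Let $\EE^+$ be obtained from $\EE$ by replacing the intensity $a$ by $a+\delta_0$. In case (S) this means replacing $q$ by $q+r$, and we take that as the definition when \eqref{eq:log} fails. Put
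\[
B(\beta)=\EE^+\frac{K(\beta)}{K(0)},\qquad\operatorname{Re}\beta\ge0 .
\]

\begin{theorem}\label{thm:Z}
In both cases, under \eqref{eq:CM}, the function $B$ is finite, and for $\alpha\in i\mathbb R$,
\begin{equation}\label{eq:Z}
Ee^{-\alpha Z_\tau}=\int_0^\infty qe^{-qt}\,E\left[\exp\left(\int_0^t\varphi(\alpha\Pi_u)\,du\right)B(-\alpha\Pi_t)\right]dt .
\end{equation}
\end{theorem}

\begin{proof}
For $\epsilon>0$ let
\[
\Theta^+(\epsilon,\beta)=1-(\epsilon-\beta)\int_0^\infty e^{-\epsilon x}E_x\big[\Pi_Te^{-qT-\beta O}\big]dx .
\]
We first show that $\Theta^+(\epsilon,\beta)=\EE^+[K(\beta)/K(\epsilon)]$. In case (S), $\Pi_T=e^{-rT}$, so this is Theorem~\ref{thm:S}. In case (C), the factor $\Pi_T$ multiplies the weight $p\theta u^{\theta-1}du$ of each completed step of the chain by $u$. This gives the chain with the same $(W,L)$ and parameters $\theta'=\theta+1$ and $p'=p\theta/(\theta+1)$. Since $\theta'p'=\theta p$ and $\theta'(1-p')=\theta(1-p)+1$, the function $v$ is unchanged and $a$ becomes $a+\delta_0$. The claim follows from \eqref{eq:chain}.

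Next we show that $B(1)<\infty$. After time $T$ we have $\Pi_{T+t}=\Pi_T\tilde\Pi_t$ and $Y_{T+t}=\tilde Y^0_t-\tilde\Pi_tO$, where $(\tilde\Pi,\tilde Y^0)$ is an independent copy of $(\Pi,Y^0)$. Hence
\[
E_x\big[\Pi_\tau e^{-|Y_\tau|}\big]\ge E_x\big[\Pi_Te^{-qT-O}\big]\;E\big[\Pi_\tau e^{-|Y^0_\tau|}\big].
\]
The integral of the left side over $x\in\mathbb R$ equals $2$, because $Y_\tau^x=Y^0_\tau+\Pi_\tau x$. So $\Theta^+(\epsilon,1)$ stays bounded as $\epsilon\downarrow0$, and $B(1)<\infty$ by monotone convergence. By \eqref{eq:growth}, $\Theta^+(\epsilon,\beta)\to B(\beta)$, boundedly for $\beta$ in bounded sets.

Now let $\alpha\in i\mathbb R\setminus\{0\}$ and $A=\alpha\Pi_\tau$. We compute
\[
\int_0^\infty e^{-\epsilon x}E_x\big[Ae^{-\alpha Y_\tau};\,T>\tau\big]dx
\]
in two ways. Pathwise, the set $\{x\ge0:T^x>\tau\}$ is $[M_\tau,\infty)$ up to its endpoint. So the integral equals
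\[
E\left[\frac{A}{\epsilon+A}\,e^{-\epsilon M_\tau-\alpha Z_\tau}\right].
\]
Alternatively, remove the restriction $T>\tau$, and subtract the contribution of $T<\tau$ by means of the decomposition after time $T$. This gives
\[
E\left[Ae^{-\alpha Y^0_\tau}\left(\frac1{\epsilon+A}-\frac{1-\Theta^+(\epsilon,-A)}{\epsilon+A}\right)\right]=E\left[\frac{A}{\epsilon+A}\,e^{-\alpha Y^0_\tau}\,\Theta^+(\epsilon,-A)\right].
\]
Since $A$ is imaginary and nonzero, $A/(\epsilon+A)$ has modulus at most $1$ and tends to $1$ as $\epsilon\downarrow0$. Therefore
\[
Ee^{-\alpha Z_\tau}=E\big[e^{-\alpha Y_\tau^0}B(-\alpha\Pi_\tau)\big].
\]
Given $\Pi$, the transform of $Y_t^0$ is $\exp\int_0^t\varphi(\alpha\Pi_t/\Pi_u)\,du$. Reversing the increments of $\log\Pi$ on $[0,t]$ yields \eqref{eq:Z}.
\end{proof}

\begin{remark}
For $\Pi\equiv1$ and deterministic $K$, \eqref{eq:Z} becomes the Wiener--Hopf factorization
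\[
Ee^{-\alpha Z_\tau}=\frac{q}{q-\varphi(\alpha)}\cdot\frac{K(-\alpha)}{K(0)} .
\]
In case (S), $\Pi$ is deterministic, so \eqref{eq:Z} is an ordinary integral. This answers the shot noise question of \cite{BKP} for our class.

By time reversal, $Z_t$ is distributed as $\sup_{t'\le t}\int_0^{t'}\Pi_{u-}\,dX_u$. It is therefore stochastically increasing in $t$, and the stationary law, when it exists, is obtained by letting $q\downarrow0$. In case (S), $P(Z_t>z)$ is also the probability of ruin by time $t$ with initial capital $z$, interest rate $r$ and net losses $X$. Here the claims, which are the positive jumps of $X$, are arbitrary.
\end{remark}

\section{Examples}\label{sec:ex}

\subsection{Hyperexponential negative jumps}

In case (S), let $m=\sum_{j=1}^nm_j\delta_{\rho_j}$. Then \eqref{eq:mixture} and \eqref{eq:product} give
\[
E_xe^{-qT}=\EE\sum_{i=1}^Ne^{-t_ix}\prod_{j=1}^n\Big(1-\frac{t_i}{\rho_j}\Big)\prod_{l\ne i}\frac{t_l}{t_l-t_i}.
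\]
The density of $(t_1,\dots,t_N)$ on $\prod_iJ_i$ is proportional to
\[
\Delta(t)\prod_{i=1}^N\Big(t_i^{q/r-1}\,e^{-\int_1^{t_i}s(y)dy}\prod_{j=1}^n|t_i-\rho_j|^{m_j/r-1}\Big).
\]
The expression under the expectation is the classical first passage formula for a L\'evy process, with the roots of $\varphi=q$ replaced by the $t_i$. For $n=0$ we recover Hadjiev's formula \cite{Had}, and for $n=1$, $d=0$ the formula in \cite[Thm.~3]{BN}.

\subsection{Spectrally positive input with collapses}

In case (C), let $X$ be spectrally positive and not nondecreasing, as in \cite{BKP}. Then $\ell=\delta_\rho$, where $\rho$ is the positive root of $\varphi(\rho)=\lambda+q$. Thus $K(\alpha)$ is proportional to $\alpha+t_1$, where $t_1$ has a density on $(0,\rho)$ proportional to
\[
\frac{1}{t\,(\lambda+q-\varphi(t))}\exp\left(\theta\int_{\rho/2}^t\frac{q-\varphi(y)}{y\,(\lambda+q-\varphi(y))}\,dy\right).
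\]
The time to empty the queue has transform $E_xe^{-qT}=\EE e^{-t_1x}$. Also $B(\beta)=1+\beta/\EE t_1$, because adding $\delta_0$ to $a$ multiplies the density by $t$. At $q=0$ the exponential factor is the integrating factor that appears in the stationary analysis of \cite{BKP}.

\subsection{Pareto jumps in both directions}

In case (S), let $X$ be a compound Poisson process plus a drift $c\ge0$. Assume \eqref{eq:log}, and suppose that $\nu(x,\infty)=\int e^{-\eta x}\hat m(d\eta)$. For Pareto tails proportional to $(1+x)^{-\delta}$, the measures $m$ and $\hat m$ are multiples of gamma distributions, and \eqref{eq:log} holds. Here $d=0$ and
\[
-rs(y)=c+\int\frac{\hat m(d\eta)}{\eta+y}.
\]
By \eqref{eq:mom0} and the formula preceding it, the phase drops out of the weight:
\[
\Lambda=\exp\left(-\frac{c\,\bar\gamma}{r\,|\gamma|}+\frac1r\int\log\frac{\kappa(\eta)}{|\gamma|}\,\hat m(d\eta)\right).
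\]
Thus $\Theta$ is a ratio of two expectations of explicit bounded functionals of one Dirichlet process. If $c=0$ and there are no positive jumps, then $\Lambda=1$.

\subsection{Two-sided stable input}

Let $\varphi(\alpha)=c_+\alpha^\eta+c_-(-\alpha)^\eta$, where $1<\eta<2$ and $c_\pm>0$. Then
\[
m(d\rho)=c_0\,\rho^{\eta-1}d\rho,\qquad c_0=\frac{c_-\sin(\pi(\eta-1))}{\pi}.
\]
Theorem~\ref{thm:C} applies directly. In case (S) with barrier $z_0$, remove the compensated negative jumps with $\rho>k$. Theorem~\ref{thm:S}(a) then applies with
\[
a=\frac qr\,\delta_0+\frac{c_0}{r}\,\rho^{\eta-1}1_{(0,k]}(\rho)\,d\rho,\qquad s(y)=z_0+\frac1r\left(c_+y^{\eta-1}-\frac{c_0\,k^{\eta-1}}{\eta-1}\right).
\]
By Theorem~\ref{thm:S}(b), letting $k\to\infty$ solves the first passage problem for the stable Ornstein--Uhlenbeck process at every level.

The error can be bounded explicitly. The removed part is a martingale whose variance per unit time is $\varepsilon_k^2=2c_0k^{\eta-2}/(2-\eta)$. Since $\Theta(\alpha,0)=Ee^{-\alpha M_\tau}$, Doob's inequality gives
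\[
\big|\Theta^{(k)}(\alpha,0)-\Theta(\alpha,0)\big|\le E\Big[1\wedge\big(\alpha\,\varepsilon_k\sqrt{2/r}\;e^{r\tau}\big)\Big].
\]

\end{document}
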